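# Where the slalom ends: exact contours and momentum-space branch points for the Coulomb action in tunnel ionization

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Coulomb correction to tunnel ionization is an integral along a complex quantum orbit, and its contour must avoid the branch cuts of the potential. Existing rules for choosing this contour are heuristic, or assume that it exists. We solve the problem for a monochromatic, linearly polarized field, for every Keldysh parameter $\gamma\le1$ and every off-axis momentum. A valid contour exists if and only if the momentum lies off a sequence of analytic arcs, one for each soft recollision, and we construct it whenever it exists. The amplitude jumps across each arc. Each arc ends off axis at a branch point in momentum space, so no continuous choice of contours can remove the jump. At half of these endpoints the amplitude diverges, and for neutral atoms it is not square integrable. We also disprove the conjecture that the branch cuts reconnect exactly when the kinetic energy at the outer closest-approach times changes sign.

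---

An electron released by a strong low-frequency field can return to its parent ion. When it does so near a turning point of its quiver motion, the Coulomb force leaves a strong mark on the spectrum. Such soft recollisions underlie the low-energy structures seen in mid-infrared ionization [1,2].

Analytical $R$-matrix (ARM) theory [3] includes the ion through the integral of its potential along the laser-driven quantum orbit. The orbit is complex, so the integrand has branch cuts in the complex time plane [4,5].

Pisanty and Ivanov [5] proposed to steer between the cuts using the times of closest approach, which solve $\mathbf r\cdot\mathbf v=0$. They observed that the cuts reconnect at soft recollisions, where the spectrum shows a peak followed by a dip [5,6]. Their selection rule rests on the claim that this reconnection is simultaneous with a sign change of $\operatorname{Re}\mathbf v^2$ at two of those times. They describe the rule as heuristic and leave the claim unproved.

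Keil, Popruzhenko and Bauer [7] applied a similar construction near the $2U_p$ cutoff. Maxwell, Popruzhenko and Figueira de Morisson Faria [8] simplified it by following the real axis and making a detour around each cut encountered. Both groups note a divergence on the polarization axis. As far as we know, it has not been determined when a valid contour exists, or what happens to the amplitude when none does.

In this work we answer both questions. For $0<\gamma\le1$ and $p_\perp>0$ we prove the following.

1. There are analytic arcs $\Lambda_m$, $m=2,3,\dots$, in the $(p_z,p_\perp)$ half-plane, each running from a classical soft-recollision momentum to an off-axis endpoint $P_m$. A valid contour exists if and only if the momentum is on none of them. Off the arcs we give the contour explicitly.
2. The amplitude is analytic off the arcs, and its jump across them is the exponential of a period integral. Each $P_m$ is a branch point that no continuous family of contours can encircle.
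3. Near $P_m$ the modulus of the amplitude behaves as $|\mathbf p-P_m|^{-(-1)^m\nu_m}$, with $\nu_m>1.4\,(Z/\kappa)\gamma^{-1/2}$. Here $Z$ is the ionic charge and $I_p=\kappa^2/2$.
4. For each $m$ and all sufficiently small $\gamma$, the simultaneity claimed in Ref. [5] fails.

Section I sets up the problem, and Section II gives contours for all momenta outside a low-energy region. In Section III we find the closest-approach times that lie on cuts in that region, and in Section IV we complete the proof of the first statement. The other three are derived in Section V. No numerical calculation is used.

## I. The Coulomb action in complex time

We take the field $F\cos(\omega t)\hat{\mathbf z}$ in atomic units, write $\phi=\omega t=\xi+i\eta$, and measure lengths in units of $F/\omega^2$. The reduced momenta are $q=\omega p_z/F$ and $k=\omega p_\perp/F>0$, and $\gamma=\omega\kappa/F$. As in Ref. [5] we consider one half-cycle. Its ionization time $\phi_s=\alpha+i\beta$ obeys

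$$\sin\phi_s=q+i\Gamma,\qquad \Gamma=\sqrt{\gamma^2+k^2},\qquad|\alpha|<\pi/2,\quad\beta>0. \tag{1}$$

With $\tau=\phi-\phi_s$, the squared distance to the ion is the entire function

$$g(\phi)=z^2+k^2\tau^2,\qquad z=q\tau+\cos\phi-\cos\phi_s, \tag{2}$$

and the longitudinal velocity is $v=z'=q-\sin\phi$. The ARM amplitude is [3,5]

$$M=M_0\,e^{i\lambda I},\qquad I=\int_{\phi_\kappa}^{\omega T}\frac{d\phi}{\sqrt{g}},\qquad\lambda=\frac{Z\gamma}{\kappa}. \tag{3}$$

The factor $M_0$ is the Coulomb-free amplitude, including the shape factor, and we take it to be analytic and nonzero. The integral starts at $\phi_\kappa=\phi_s-i\varepsilon$, with $\varepsilon=\omega/\kappa^2<\beta$.

The square root is the principal one, so the cuts form the set $\Sigma=\{\phi:g(\phi)\in(-\infty,0]\}$. A contour is *valid* if it avoids $\Sigma$. For large $\xi$ we have $\operatorname{Re}g>0$ throughout $0\le\eta\le\beta$, and we take the detection time $T$ in that region.

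All valid contours give the same $I$. Indeed, if a Jordan curve avoiding $\Sigma$ enclosed part of $\Sigma$, then $g$ would attain a minimum on that compact part, contrary to the open mapping theorem. A valid contour also stays valid under small changes of momentum. Hence $I$ is real-analytic wherever a valid contour exists.

## II. Geometry of the temporal branch cuts

Write $\tau=a-ib$, so that $a=\xi-\alpha$ and $b=\beta-\eta$. Subscripts 1 and 2 on $z$ and $v$ denote real and imaginary parts. Equation (1) gives

$$z_1=qa+\cos\xi\cosh\eta-d,\qquad z_2=q\eta-\sin\xi\sinh\eta-c, \tag{4}$$

where

$$d=\cos\alpha\cosh\beta=\sqrt{\Gamma^2+\cos^2\alpha},\qquad c=q\,h(\beta),\qquad h(y)=y-\tanh y .$$

We have $\operatorname{Im}g=2(z_1z_2-k^2ab)$. Where this vanishes and $z_2\ne0$,

$$g=(k^2a^2-z_2^2)(1+k^2b^2/z_2^2).$$

If instead it vanishes with $z_2=0$ and $a>0$, then $b=0$ and $g>0$. Thus, for $a>0$,

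$$\phi\in\Sigma\iff z_1z_2=k^2ab\ \text{ and }\ |z_2|\ge ka. \tag{5}$$

In particular, $|z_1|\le k|b|$ on every cut with $a>0$.

On the real axis $z_2=-c$. For $q>0$ this gives $\operatorname{Im}g=-2cY$, where

$$Y(\xi)=\Big(q+\frac{k^2\beta}{c}\Big)(\xi-\alpha)+\cos\xi-d. \tag{6}$$

The cuts therefore meet the real axis, after ionization, exactly at the roots of $Y$ with $\xi-\alpha\le c/k$. This is the condition of Ref. [8], reduced to one scalar equation.

### A. The horizontal contour

It is convenient to leave the ion along the line $\eta=\beta$. On the segment from $\phi_\kappa$ up to $\phi_s$,

$$z_1<0,\qquad z_2=-\sin\alpha\int_\eta^\beta(\cosh\beta-\cosh y)\,dy,$$

so this segment is free of cuts when $q\neq0$. At $q=0$ it is free of cuts provided $\sinh(\beta-\varepsilon)\ge k$, and we assume that $\varepsilon$ is small enough for this.

Near $\phi_s$ we have $g=-\gamma^2\tau^2[1+O(\tau)]$. Along a small quarter circle from negative imaginary to positive real $\tau$, $\arg g$ increases from about $0$ to about $\pi$. It stays below $\pi$, because $z_1$ and $z_2$ are both negative at the end. All our contours reach the line $\eta=\beta$ in this way.

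On this line,

$$z_1=\cosh\beta\,[(a-\sin a)\sin\alpha-(1-\cos a)\cos\alpha],\qquad z_2=\sinh\beta\,(\sin\alpha-\sin\xi), \tag{7}$$

and a cut requires $z_1=0$. This never happens for $\alpha<0$. For $\alpha=0$ it happens only where $z_2=0$, which is not a cut. For $\alpha>0$, the condition $z_1=0$ gives

$$z_2=\Gamma\,\frac{N(a)}{a-\sin a},\qquad N(a)=2-2\cos a-a\sin a. \tag{8}$$

We claim that $|N|<\tfrac12a(a-\sin a)$ for $a>0$.

The upper bound says that $a^2+a\sin a+4\cos a-4>0$. This function vanishes at $a=0$, and its derivative is $(2+\cos a)[a-3\sin a/(2+\cos a)]$. The bracket is positive, since it vanishes at $0$ and has derivative $(1-\cos a)^2/(2+\cos a)^2$.

For the lower bound, $N=4\sin\frac a2\,(\sin\frac a2-\frac a2\cos\frac a2)\ge0$ when $a\le2\pi$. When $a>2\pi$ we have $N\ge-a$ and $a-\sin a>2$.

It follows that $|z_2|<\Gamma a/2$, so (5) cannot hold if $k\ge\Gamma/2$. We conclude that, for any $\gamma$, **the horizontal contour is valid whenever $q\le0$ or $k\ge\gamma/\sqrt3$.** It descends to the real axis at $\omega T$.

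### B. A single gate

From now on $\gamma\le1$, $q>0$ and $k<\gamma/\sqrt3$, so that $d<1.53$. Suppose first that $q\ge2/5$. Then $q(3\pi/2-\alpha)>d$, as one sees by using $\alpha\le\pi/6$ for $q\le1/2$ and $\alpha<\pi/2$ otherwise.

For each $\eta$, the function $z_1$ is convex on $\pi/2\le\xi\le3\pi/2$. It is positive at the right end. At the left end it equals $\cosh\beta\,[(\frac\pi2-\alpha)\sin\alpha-\cos\alpha]<0$. It therefore has a unique zero $\xi_*(\eta)$ in this interval, with positive slope.

**For $q\ge2/5$ a valid contour follows $\eta=\beta$ up to $\xi_*(\beta)$, descends along $\xi=\xi_*(\eta)$, and continues on the real axis**, with its upper corner cut off slightly. We check each piece.

- On the first leg $z_1<0$. This follows from concavity for $\xi\le\pi/2$, since $z_1$ and its slope vanish at $\xi=\alpha$, and from convexity afterwards.
- At the corner $z_2=\tanh\beta\,\partial_\xi z_1>0$. A short path through $z_1<0$, $b>0$ then has $\operatorname{Im}g<0$.
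- On the descent, $\operatorname{Im}g=-2k^2ab<0$.
- On the last leg $z_1\ge0$, so $\operatorname{Im}g<0$. The bound on $z_1$ follows from convexity up to $3\pi/2$, from $\cos\xi\ge0$ up to $5\pi/2$, and from $q\pi>1$ beyond.

## III. Times of closest approach on the cuts

It remains to treat $0<q\le2/5$, $0<k<\gamma/\sqrt3$. In this region

$$\alpha<0.412,\qquad\beta<1.06,\qquad c<0.28\,q,\qquad0.916<d<1.53. \tag{9}$$

Cuts can touch only where $g'=2(zv+k^2\tau)=0$, that is, at a time of closest approach. We now find all such times on $\Sigma$ with $\xi\geq\pi$.

### A. Confining the cuts

On a line $\xi=j\pi$ with $j\ge1$ we have $a>2.72$ and $z_2=q\eta-c$. By (5), a cut there needs $k\le0.15(|\eta|+0.28)$, and hence

$$|z_1|\le0.15(|\eta|+0.28)(|\eta|+1.06)<\tfrac12\eta^2+0.08\le\cosh\eta-0.92 .$$

On the other hand $(-1)^jz_1=\cosh\eta+D_j$, where $D_j=(-1)^j[q(j\pi-\alpha)-d]$. Therefore

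$$\text{the line }\xi=j\pi\text{ meets no cut if }D_j\ge-0.92. \tag{10}$$

This applies to $j=1$ and to all large even $j$.

In any vertical strip of finite width, $|g|\to\infty$ as $|\eta|\to\infty$. So, between two cut-free lines, a cut that contains no zero of $g'$ is a simple arc from a simple zero of $g$ to infinity. A path can always be taken around such an arc.

### B. Locating the contact points

Let $\phi_c\in\Sigma$ have $g'(\phi_c)=0$ and $\xi\ge\pi$. Since $|z|\ge ka$, we have $|v|\le k|\tau|/a$. Then (9) gives

$$|\sinh\eta|\le|\sin\phi_c|\le q+|v|<1.21+0.213|\eta|,$$

so $|\eta|<1.2$ and $|b|<a$. By (5),

$$|z|^2-k^2|\tau|^2=(z_2^2-k^2a^2)(1-k^2b^2/z_2^2)\ge0,$$

which improves the velocity bound to $|v|\le k$.

Next, (4) can be written as

$$z_2+c=q\,h(\eta)+v_1\tanh\eta. \tag{11}$$

With $|z_2|\ge ka$ this gives $k(a-1)\le q[h(1.2)+0.28]<0.65\,q$. In particular $k<q$, so $\sin\xi\cosh\eta=q-v_1>0$. This forces $\xi>2\pi$ and $a>5.87$, and the same inequality then gives $k<0.054$.

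Thus $\sin\xi<0.454$ and $|\cos\xi|>0.89$. Since $v_2=-\cos\xi\sinh\eta$, we get $|\eta|\le1.13k$. Inserting this in (11), with $|h(y)|\le|y|^3/3$, yields $|z_2+c|\le1.15k^2$. Consequently $z_2\le-ka$ and $c\ge k(a-0.07)>5.8k$.

Finally we use $c<0.112$, $c\le q\beta^3/3$ and $\beta\le\Gamma/0.916$. For some integer $m\ge2$ we obtain

$$\begin{gathered}
0<(-1)^m(\xi-m\pi)<0.44,\qquad |\eta|<0.03\beta,\qquad 0<b/a<0.188,\\
k<\min(0.02,\,0.03\gamma),\qquad c<0.18\gamma^3,\\
|z_2+c|\le1.15k^2<0.004c,\qquad 0<-z_1\le kb\le|z_2|\,b/a .
\end{gathered}\tag{12}$$

The last bound gives $|\arg(iz)|<0.188$. In $g''/2=v^2+k^2-z\cos\phi$ the first two terms total less than $0.007c$, and $|\arg[(-1)^m\cos\phi]|<0.011$. Hence

$$g''(\phi_c)=2i(-1)^m\rho\,e^{i\delta},\qquad0.88c<\rho<1.03c,\qquad|\delta|<0.22. \tag{13}$$

### C. The reconnection arcs

By (13), $\phi_c$ and $G=g(\phi_c)$ depend analytically on $q$ and $\sigma=k^2$. Using $\partial z/\partial\phi_s=i\Gamma$ and (1), we find

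$$\begin{aligned}
G_q&=2z\tau\Big[1+\frac{i\Gamma/\tau-\sigma/z}{\cos\phi_s}\Big],\\
G_\sigma&=\tau^2\Big[1-\frac{z+i\sigma\tau/\Gamma}{\tau^2\cos\phi_s}\Big].
\end{aligned}\tag{14}$$

Since $|\cos\phi_s|\ge d\ge\max(\Gamma,0.916)$, the brackets differ from 1 by less than $0.175$ and $0.004$ respectively. So $|\arg(iG_q)|<0.56$ and $|\arg G_\sigma|<0.39$.

Three facts follow. First, $\operatorname{Im}G_q<0$. Second, $(q,\sigma)\mapsto G$ is a local diffeomorphism. Third, $\operatorname{Im}G=0$ is locally a graph over $\sigma$, along which

$$\frac{dG}{d\sigma}=\frac{\operatorname{Re}(\overline{iG_q}\,G_\sigma)}{\operatorname{Re}(iG_q)}>0. \tag{15}$$

Fix $m$, and let $S_m$ be the set of all triples $(q,\sigma,\phi_c)$ found above. We include the limiting case $\sigma=0$, $v=z_1=0$, where $G=-c^2$ and (13)–(15) still hold.

The set $S_m$ is compact, and it stays away from the other edges of our region:

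- The bound $k<0.03\gamma$ excludes the edge $k=\gamma/\sqrt3$.
- At $q=2/5$, Eq. (4) would give $z_1>0$. Here one uses $a>5.87$ for even $m$ and $a>8.5$ for odd $m$.
- As $q\to0$ we would have $k\to0$ and $z_1\to(-1)^m-\sqrt{1+\gamma^2}\ne0$, contrary to $|z_1|\le kb$.

By (15), every component of $S_m$ is then an arc from $\sigma=0$ to $G=0$.

There is exactly one point with $\sigma=0$. At the real turning point $\xi_m=m\pi+(-1)^m\arcsin q$, the position $z_1$ is negative at $q=0$ and positive at $q=2/5$. Its derivative with respect to $q$ is $\operatorname{Re}(\tau+i\Gamma/\cos\phi_s)\ge a-1>0$. Its unique zero $q_m^0$ is the classical soft-recollision momentum, labelled $n=m-1$ in Ref. [5].

Thus $S_m$ is a single arc. It projects one-to-one onto an analytic curve

$$\Lambda_m=\{(q_m(k),k):0\le k\le k_m\},\qquad q_m(0)=q_m^0 .$$

At its endpoint $P_m$ we have $G=0$, so $z_2=-ka$. This gives $z=-ik\tau$ and $v=-ik$, or

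$$\sin\phi_c=q+ik,\qquad\cos\phi_s-\cos\phi_c=(q+ik)(\phi_c-\phi_s). \tag{16}$$

Here both $\mathbf r^2$ and $\mathbf v^2$ vanish, although $p_\perp\neq0$.

By (12), $a<c/k+0.03$ along each arc, and $|a-c/k|<0.03$ at its endpoint. So only finitely many arcs meet any compact set with $k>0$. Moreover, only arcs of lower index can pass through $P_m$, and none of them ends there. In particular, $P_2$ lies on no other arc.

## IV. Navigating the cuts

### A. Off the arcs

Suppose that the momentum lies on no $\Lambda_m$. Take as a base contour the line $\eta=\beta$ up to $\xi=\pi$, then the vertical segment down to the real axis, and then the real axis.

The first leg is free of cuts, since $z_1<0$ there by the convexity argument of Section II B and $D_1>-0.92$. The second is free of cuts by (10).

The third leg meets $\Sigma$ at the finitely many roots $x_j>\pi$ of (6) with $x_j-\alpha\le c/k$. By Section III, the cut through $x_j$ contains no zero of $g'$. Following it in the direction of increasing $g$ therefore leads to a simple zero $\phi_j$. The detours of Ref. [8] are thus well defined, and they produce a valid contour. On the two banks $\sqrt g=\pm i\sqrt{-g}$, so

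$$I=\int_{\rm base}\frac{d\phi}{\sqrt g}-2i\sum_js_j\int_{x_j}^{\phi_j}\frac{d\phi}{\sqrt{-g}}. \tag{17}$$

Here $s_j=+1$ or $-1$ when $Y$ crosses zero upwards or downwards, and $s_j=0$ when it only touches zero.

### B. On the arcs

Now let the momentum lie on $\Lambda_m$. From (4) and (12),

$$D_m\le|z_1|-|\cos\xi|<-0.87,\qquad D_{m\pm1}\ge-D_m-q\pi>-0.4 .$$

The momentum is therefore not on $\Lambda_{m\pm1}$, and the lines $\xi=(m\pm1)\pi$ are free of cuts. In the strip between them, $\phi_c$ is the only zero of $g'$ on $\Sigma$.

Two cuts leave $\phi_c$ in opposite directions with $g$ decreasing. They stay in the strip and run to infinity. We claim that one goes to $\eta=+\infty$ and the other to $\eta=-\infty$.

At $k=0$ the point $\phi_c$ is real, and these cuts have $z_1=0$ and $z_2<-c$. They cannot meet the real axis, where $z_2=-c$, so they lie in opposite half-planes.

For general $k$, choose a constant $H$ larger than $|g|$ on the real segment of the strip, uniformly on the compact arc. The point of each cut where $g=-H$ is never real, and it moves continuously along $\Lambda_m$. Beyond that point the cut cannot cross the real axis. This proves the claim.

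The two cuts thus form a curve $L$ that separates $\phi_\kappa$ from $\omega T$, and **no valid contour exists on $\Lambda_m$.** Together with Sections II and IV A, this proves statement 1.

## V. Results

### A. The jump and the branch points

Take a point of $\Lambda_m$ with $k>0$. Two further cuts leave $\phi_c$ with $g$ increasing, and end at zeros of $g$ on opposite sides of $L$. At $P_m$ they shrink to a point. In a neighbourhood of them we use the conformal coordinate $u$ defined by

$$g=G+u^2,\qquad \phi'(0)=\rho^{-1/2}e^{-i[(-1)^m\pi/4+\delta/2]} .$$

The direction $\phi'(0)$ points to the right-hand side of $L$. This is clear at $k=0$, where $L$ meets the real axis only at $\phi_c$, and it persists by continuity.

Choose $u_0$ slightly larger than $\sqrt{-G}$. The remaining cuts in the strip are simple arcs, so the points $u=\mp u_0$ can be joined to its left and right edges by valid paths. These paths stay valid for nearby momenta. The real segment $[-u_0,u_0]$ is valid whenever $G\notin(-\infty,0]$. Hence

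$$I=\int_{-u_0}^{u_0}\frac{\phi'(u)\,du}{\sqrt{G+u^2}}+\text{analytic terms}. \tag{18}$$

If other arcs pass through the same momentum, each adds a term of this form from its own strip.

Since $\operatorname{Im}G_q<0$, the side $\operatorname{Im}G>0$ is the side of lower $q$. Taking the two boundary values of (18) at a point on no other arc, we obtain

$$\frac{M(q_m(k)+0,k)}{M(q_m(k)-0,k)}=e^{-2\lambda J},\qquad J=\int_0^\pi\phi'\big(\sqrt{-G}\cos\chi\big)\,d\chi . \tag{19}$$

Equivalently, $J=\int d\phi/\sqrt{-g}$ between the two zeros. It is analytic along the arc, and $\operatorname{Re}J=\pi\operatorname{Re}\phi'(0)>0$ at $P_m$. So $|M|$ is discontinuous along the arc except possibly at isolated points, and near $P_m$ it drops as $p_z$ increases.

To find the behaviour at $P_m$, treat $G$ as an independent complex variable. Then $J$ is holomorphic at $G=0$. The integral in (18) plus $(J/\pi)\operatorname{Log}G$ has no jump and grows at most logarithmically, so it is holomorphic too. Thus

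$$I=-\frac J\pi\operatorname{Log}G+B, \tag{20}$$

where $B$ is analytic at $P_m$. If other arcs pass through $P_m$, then $B$ is bounded and each of its pieces continues analytically across them.

One circuit around $P_m$ multiplies the analytic continuation of $M$ by $e^{\pm2\lambda J}$, whose modulus is not 1. This obstruction does not depend on where the cuts are drawn. Suppose that contours avoiding only the zeros of $g$ were assigned continuously to a small closed loop around $P_m$, with the square root continued along each contour. If one of them were valid, they would compute this analytic continuation, and it would be single-valued. **No such family of contours exists.** This proves statement 2.

Because $G$ is a local coordinate at $P_m$, Eq. (20) also gives

$$|M|\asymp|\mathbf p-P_m|^{-(-1)^m\nu_m},\qquad\nu_m=\lambda\,\Big|\operatorname{Im}\,(ik\tau\cos\phi_c)^{-1/2}\Big|. \tag{21}$$

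Here $\asymp$ means that the ratio is bounded above and below by positive constants, and we used $g''=2ik\tau\cos\phi_c$ at $P_m$. By (12) and (13),

$$\nu_m\ge\frac{\lambda\sin(\pi/4-0.11)}{\sqrt{1.03c}}>1.4\,\frac Z\kappa\,\gamma^{-1/2}. \tag{22}$$

This proves statement 3.

For even $m$, the family associated with near-zero-energy structures [5,6], the amplitude diverges on a ring around the polarization axis. The singularity is not square integrable when $\nu_m\ge1$. Every neutral atom has $Z/\kappa\ge0.74$, the smallest value being that of helium. **For any neutral atom and any $\gamma\le1$, the half-cycle yield $\int|M|^2d^3p$ given by (3) is infinite.**

### B. The tunnelling limit and the kinetic-energy rule

Fix $m$ and let $\gamma\to0$. We consider $k=O(c)$ and $q-q_m^0=O(c\beta)$. In this range $a$, $\beta$, $c$ and $C=\sqrt{1-q^2}$ are constant up to relative errors $o(1)$, and $c=O(\beta^3)$.

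Since $\partial_qz=\tau+O(\gamma)$ and $\partial_\sigma z=O(1)$, the position at the real turning point is

$$z(\xi_m)=a(q-q_m^0)[1+o(1)]-ic+O(c^2). \tag{23}$$

On $\Lambda_m$ we have $|v|\le k$ and $|z_1|\le kb$, so the whole arc lies in the range considered. Its endpoint has $k_m\simeq c/a$.

Put $k=\theta k_m$ with $\theta>0$ fixed, and $\phi=\xi_m+\sqrt{2c/C}\,e^{-i(-1)^m\pi/4}\,y$. Uniformly for bounded $y$,

$$g/c^2\to\theta^2-(1-y^2)^2 .$$

By Hurwitz's theorem there are three closest-approach times, near $y=0$ and $y=\pm1$. These are the central and outer times of Ref. [5].

At the central time, $v=-k^2\tau/z=O(c)$. So $\phi_c=\xi_m+O(c)$, and (23) holds for $z(\phi_c)$ as well. For $\theta\le1$, inserting it in (5) locates the arc:

$$q_m(k)=q_m^0-\frac{\beta k^2}{c}\,[1+o(1)]. \tag{24}$$

The period $J$ can be written as an integral around a closed contour, so it converges with $g/c^2$. Integrating between $y=\pm\sqrt{1-\theta}$ gives

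$$J\simeq\frac{2\,[1-(-1)^mi]}{\sqrt{(1+\theta)\,cC}}\;\mathbf K\Big(\frac{1-\theta}{1+\theta}\Big), \tag{25}$$

where $\mathbf K$ is the complete elliptic integral of the first kind, as a function of its parameter. Thus the yield falls across the arc by the factor $e^{-4\lambda\operatorname{Re}J}$. This accounts for the abrupt fall from peak to dip reported in Ref. [5]. For even $m$ these expressions reduce to

$$q_m^0\simeq\frac{\gamma^2}{2m\pi},\qquad k_m\simeq\frac{\gamma^5}{6m^2\pi^2},\qquad\nu_m\simeq\frac Z\kappa\sqrt{3m\pi}\;\gamma^{-3/2}.$$

We turn finally to the outer times $\phi_\pm$. There $|v|\asymp\sqrt c$, so $z=-k^2\tau/v=O(c^{3/2})$. Integrating $d(v^2)=-2\cos\phi\,dz$ from $\phi_c$ gives $\mathbf v^2(\phi_\pm)=2z(\phi_c)\cos\phi_c+O(c^{3/2})$. With (23),

$$\operatorname{Re}\mathbf v^2(\phi_\pm)=2(-1)^mCa\,(q-q_m^0)[1+o(1)]+O(c^{3/2}). \tag{26}$$

The kinetic energy therefore changes sign at $q=q_m^0+O(c^{3/2})$. By (24), the cuts reconnect at a momentum lower by $\theta^2\beta c/a^2$ to leading order. This gap dominates the error, because $\sqrt c=o(\beta)$.

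Between the two momenta, the cuts have already reconnected while the rule of Ref. [5] has not switched. For $\theta>1$ the rule still switches, although these cuts no longer reconnect at all. This proves statement 4. The exact test for reconnection is that $\mathbf r^2$ be real and non-positive at the *central* closest-approach time.

## VI. Conclusions

For a monochromatic, linearly polarized field with $\gamma\le1$, the off-axis contour problem of ARM theory has a complete solution. A horizontal line suffices for $q\le0$ or $k\ge\gamma/\sqrt3$, and a single gate suffices for $q\ge2/5$. Equation (17) covers every other momentum outside the arcs $\Lambda_m$, and on the arcs there is no valid contour.

The sharp edge at a soft recollision is a branch cut of the amplitude in momentum space. A different convention for the square root can move this cut, but it cannot remove the endpoint $P_m$. These endpoints are distinct from the known on-axis divergence [7,8], and the detours of Ref. [8] do not cure them.

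The singularities are properties of the approximation (3), since a true spectrum has finite total probability. The height of the ARM peak near a soft recollision should therefore not be read as a quantitative prediction. A remedy has to change the integrand, as the generalized eikonal methods of Refs. [9,10] do. Equations (16) and (21) show where such a change is needed. We have not treated finite pulses or Coulomb-distorted orbits, and the classification for $\gamma>1$ remains open.

## References

[1] C. I. Blaga *et al.*, Nature Phys. **5**, 335 (2009).

[2] A. Kästner, U. Saalmann and J. M. Rost, Phys. Rev. Lett. **108**, 033201 (2012).

[3] L. Torlina and O. Smirnova, Phys. Rev. A **86**, 043408 (2012).

[4] S. V. Popruzhenko, JETP **118**, 580 (2014).

[5] E. Pisanty and M. Ivanov, *Slalom in complex time: emergence of low-energy structures in tunnel ionization via complex time contours*, Phys. Rev. A **93**, 043408 (2016); arXiv:1507.00011.

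[6] E. Pisanty and M. Ivanov, J. Phys. B **49**, 105601 (2016).

[7] Th. Keil, S. V. Popruzhenko and D. Bauer, Phys. Rev. Lett. **117**, 243003 (2016); arXiv:1608.03844.

[8] A. S. Maxwell, S. V. Popruzhenko and C. Figueira de Morisson Faria, Phys. Rev. A **98**, 063423 (2018); arXiv:1808.00817.

[9] F. Cajiao Vélez, K. Krajewska and J. Z. Kamiński, *Generalized eikonal approximation for strong-field ionization*, arXiv:1503.00343.

[10] *Coulomb-corrected strong field approximation without singularities and branch points*, arXiv:1807.08285.
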